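\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amssymb, amsmath, cite}

\newcommand{\na}{{\sf a}}
\newcommand{\nb}{{\sf b}}
\newcommand{\nr}{{\sf r}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cC}{{\cal C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks[1]

\begin{document}
\title{High-SNR capacity regions for bi-directional relaying over general uplinks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In two-phase bi-directional relaying, two terminals transmit at once to a half-duplex relay, which then broadcasts to both. When the relay hears the sum of the two signals, lattice codes let it remove its noise without decoding either message. At high SNR this gains up to half a bit per real dimension over Compress and Forward (CF). In this paper, we determine when such a gain exists. The relay hears $\phi(X_\na,X_\nb)$ in Gaussian noise, where $\phi$ is any analytic function that is invertible in each argument. We find the capacity region to within $o(1)$ as the noise vanishes, in the regime where both rates and the common downlink capacity are within a constant of the uplink capacity. For scalar signals there are exactly two cases. If $\phi(x,y)=c(\alpha(x)+\beta(y))$, linear codes achieve the cut-set bound. For every other $\phi$, CF achieves capacity and the cut-set bound is loose by up to half a bit. CF is also optimal for generic complex and multi-antenna uplinks. The converse holds for arbitrary codes and relay maps. In the last part of the paper we optimize the phase durations and show that an arbitrarily weak nonlinearity can remove the whole lattice gain.
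\end{abstract}

\section{Introduction}
\label{sec:intro}

In a bi-directional relay channel, terminals $\na$ and $\nb$ exchange messages through a relay $\nr$. We study the half-duplex {\it Multiple Access Broadcast} (MABC) protocol, $\na\rightarrow\nr\leftarrow\nb$ followed by $\na\leftarrow\nr\rightarrow\nb$. Its basic design question is what the relay should do with the noisy superposition that it receives. Three answers are known:
\begin{enumerate}
\item {\it Decode and Forward} (DF): the relay decodes both messages. This removes its noise, but the two rates must share the capacity of one uplink.
\item {\it Compress and Forward} (CF): the relay quantizes its observation. Both terminals may then use almost the whole uplink, but part of the downlink is spent on describing noise.
\item {\it Compute and Forward}: the terminals use a common linear code and the relay decodes the sum of the codewords. This avoids both losses, provided that the channel adds the signals.
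\end{enumerate}
We ask whether the third scheme has a counterpart when the channel combines the signals in some other way. The codes could be nonlinear and designed for the channel at hand, and the relay could decode any function of the two messages.

Kim, Devroye, Mitran and Tarokh \cite{KDMT} compared DF, CF, amplification and a mixed scheme. Their CF region for general memoryless channels refines that of \cite{Schnurr}, and on symmetric Gaussian links they found it to be the best of their two-phase regions at high SNR. On the linear Gaussian channel, CF is within half a bit of the cut-set bound \cite{NNC}, while lattice codes approach that bound at high SNR \cite{Wilson,Nam}. The use of linear codes for computation goes back to \cite{KM}. It was developed for Gaussian networks in \cite{Nazer,Zhu} and for general memoryless uplinks in \cite{Lim}. On the converse side, CF is optimal in some networks whose relays are denied the codebooks \cite{Aguerri}, and bounds tighter than the cut-set bound are known for one-way relays \cite{Wu,Liu,EGN,Gunduz}. We know of no earlier converse that rules out structured codes on a nonlinear uplink when the relay knows the codebooks.

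In this paper, we answer the question at high SNR for all analytic scalar uplinks that are invertible in each argument. If the uplink becomes addition after a change of variables at each node, then Compute and Forward achieves the cut-set bound. Otherwise no code improves on the CF region of \cite{KDMT} by more than $o(1)$. The second case is the main result, and it also covers generic vector uplinks. It gives a capacity region that lies strictly inside the cut-set bound, and it shows that additivity is necessary for the gain of structured codes. Table \ref{table:relaying} summarizes the outcome.

The condition that separates the two cases is the vanishing of the Blaschke curvature of $\phi$. The same condition governs expansion in the Elekes--R\'onyai problem \cite{ER,RZ} and decay of trilinear oscillatory integrals \cite{Christ}. From this area we borrow the Cauchy--Schwarz argument on rectangles, as used in \cite{Gowers,Tao}. Our main step is an entropy estimate of this kind that is uniform in the block length. We turn it into a rate bound with Courtade's strong entropy power inequality \cite{Courtade}.

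The remainder is arranged as follows. Section \ref{sec:prelim} gives the model, the two earlier theorems that we need, and the two classes of uplinks. Section \ref{sec:regions} derives the capacity regions. Section \ref{sec:compare} optimizes the phase durations and works out examples. Three lemmas are proved in the appendices.

\begin{table}
\caption{The relaying schemes at high SNR}
\label{table:relaying}
\centering
\begin{tabular}{c||c|c|c}
\hline
Relaying & Relay needs & Additive uplink & Curved uplink\\
\hline
DF & both codebooks & half the pre-log & half the pre-log\\
Compute and Forward & code structure & optimal & unbounded loss\\
CF & no codebook & loses up to $1/2$ bit & optimal\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and Definitions}

Fix a dimension $d\ge1$. The case $d=2$ includes complex signals. An \emph{uplink} is a map $\phi:[0,1]^d\times[0,1]^d\to\reals^d$ that is real analytic on a neighborhood of its domain. We assume that it is one-to-one in each argument when the other is fixed, and that its partial Jacobian matrices $\phi_x$ and $\phi_y$ are nonsingular everywhere. Thus each terminal could cancel its own signal in the absence of noise.

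In each use of phase 1 the relay receives
\begin{align}
Y=T+\sigma Z,\qquad T:=\phi(X_\na,X_\nb).
\end{align}
Here and below, $Z,Z_1,Z_2,\ldots$ are independent standard Gaussian vectors, independent of the inputs. Phase 2 is a memoryless broadcast channel whose two outputs have the same conditional law given the relay's input. Its capacity to either terminal is $dC_0$ per use. A Gaussian downlink with equal gains is an example. The phases have relative durations $\Delta_1$ and $\Delta_2=1-\Delta_1$.

As in \cite{KDMT}, the protocol is restricted. The messages are independent and uniform, and each codeword depends only on its sender's message. The relay applies an arbitrary, possibly random, map to all that it heard in phase 1. Each terminal decodes from its phase 2 output and its own message. A rate pair is achievable if the average error probability can be made to vanish.

Logarithms are natural. If phase 1 has $n$ uses, we put $N:=nd$ and use the same letters for blocks, with $\phi$ applied to each use. Rates are measured per real dimension of phase 1, so the message sets have sizes $e^{NR_\na}$ and $e^{NR_\nb}$. In these units the downlink carries $R_0:=C_0\Delta_2/\Delta_1$.

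Let
\begin{align}
L:=\tfrac12\log\frac{1}{2\pi e\sigma^2}.
\end{align}
Each uplink capacity is $L+O(1)$ as $\sigma\to0$. Suppose that $R_0=L+r_0+o(1)$. We define the \emph{high-SNR capacity region} $\cC(r_0)$ as the set of $(r_\na,r_\nb)\in\reals^2$ for which there are achievable pairs with
\begin{align}
R_\na=L+r_\na+o(1),\qquad R_\nb=L+r_\nb+o(1). \label{eq:offsets}
\end{align}
Our converses hold even if \eqref{eq:offsets} is required only along a sequence $\sigma\to0$.

For independent single-letter inputs with finite differential entropies, consider the pair
\begin{align}
\frac1d\big(h(T|X_\nb),\,h(T|X_\na)\big)
=\frac1d\big(h(X_\na)+\E\log|\det\phi_x|,\ h(X_\nb)+\E\log|\det\phi_y|\big). \label{eq:pair}
\end{align}
Let $\cI$ be the closure of the set of points that are componentwise at most a convex combination of such pairs. It is convex and bounded above in each coordinate. We will see that it is the cut-set region of the uplink, shifted by $L$.

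For a grid of width $w$ and offset $z$, we write $[t]_w:=\lfloor(t-z)/w\rfloor$, applied to each real coordinate. To \emph{spread} a random vector on a grid is to replace it by a uniform point of the cell that contains it.

\subsection{Previous results}

We use the CF region in the following form.

\begin{theorem}[{\cite[Theorem 5]{KDMT}, after \cite{Schnurr}}]
\label{thm:cf}
Let $X_\na$ and $X_\nb$ be independent given a time-sharing variable $Q$, and let $\hat Y$ be drawn according to $p(\hat y|y,q)$. The pair $(R_\na,R_\nb)$ is achievable if
\begin{align}
dR_\na&<I(X_\na;\hat Y|X_\nb,Q),\qquad dR_\nb<I(X_\nb;\hat Y|X_\na,Q),\label{eq:cf1}\\
d\max\{R_\na,R_\nb\}&<dR_0-I(Y;\hat Y|X_\na,X_\nb,Q).\label{eq:cf2}
\end{align}
\end{theorem}

\begin{remark}
In \cite{KDMT}, the place of \eqref{eq:cf2} is taken by $I(Y;\hat Y|X_\nb,Q)<dR_0$ and $I(Y;\hat Y|X_\na,Q)<dR_0$. To pass to our form, let $Q$ also reveal $X_\na$ with some probability. This scales down $I(X_\na;\hat Y|X_\nb,Q)$ and leaves the other two informations in \eqref{eq:cf1}--\eqref{eq:cf2} unchanged. Do the same for $X_\nb$, so that both bounds in \eqref{eq:cf1} are nearly tight, and apply the chain rule. The finite-alphabet statement extends to the Gaussian test channel used below by quantizing the inputs, then $Y$, then $\hat Y$, as in \cite[Ch.~3]{EK}.
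\end{remark}

The converse uses the vector form of Courtade's inequality.

\begin{theorem}[\cite{Courtade}]
\label{thm:epi}
Let $A$ and $W$ be independent in $\reals^N$ with finite second moments, let $W$ be Gaussian, and put $Y=A+W$. For every Markov chain $A\to Y\to V$,
\begin{align}
e^{\frac2N(h(Y)-I(A;V))}\ge e^{\frac2N(h(A)-I(Y;V))}+e^{\frac2Nh(W)}.
\end{align}
\end{theorem}

\subsection{Additive and curved uplinks}
\label{sec:curved}

Evaluate $\phi$ at the four corners of a rectangle:
\begin{align}
\Phi(x,x',y,y'):=\big(\phi(x,y),\ \phi(x',y'),\ \phi(x,y'),\ \phi(x',y)\big).
\end{align}
This maps $[0,1]^{4d}$ to $\reals^{4d}$. We call $\phi$ \emph{curved} if the Jacobian determinant $\det D\Phi$ is not identically zero. For $\phi=x+y$ the determinant vanishes, since the first two entries of $\Phi$ have the same sum as the last two. We call a scalar uplink \emph{additive} if
\begin{align}
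\phi(x,y)=c(\alpha(x)+\beta(y))
\end{align}
for smooth functions $\alpha,\beta,c$ with nonvanishing derivatives.

A scalar uplink is either curved or additive, and not both. To see this, let $\mu:=\phi_x/\phi_y$. Dividing each row of $D\Phi$ by its value of $\phi_y$ shows that $\det D\Phi$ is a nonvanishing multiple of
\begin{align}
\mu(x,y)\mu(x',y')-\mu(x,y')\mu(x',y).
\end{align}
This vanishes identically if and only if $\mu(x,y)=\alpha'(x)/\beta'(y)$ for some $\alpha$ and $\beta$. In the coordinates $u=\alpha(x)$, $v=\beta(y)$, that condition reads $\phi_u=\phi_v$ on a rectangle, which means that $\phi$ is a function of $u+v$. Equivalently, $\phi$ is additive if and only if
\begin{align}
\partial_x\partial_y\log|\phi_x/\phi_y|\equiv0. \label{eq:blaschke}
\end{align}

The distinction matters for the following reason. At a bounded cost in rate, the terminals can confine their inputs to sets with gaps of order $\sigma$. On an additive uplink they can align these gaps, so that $T$ has gaps as well, and the relay can round off its noise. We show that on a curved uplink the gaps always fill in, however the two $N$-dimensional codebooks are chosen.

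\section{Capacity regions for curved and additive uplinks}
\label{sec:regions}

In this section we find $\cC(r_0)$ for curved uplinks of any dimension in Theorem \ref{thm:curved}, and for additive uplinks in Theorem \ref{thm:additive}. Together they cover every scalar uplink. Both converses use the following bound, which is proved in Appendix \ref{app:single}.

\begin{lemma}
\label{lem:single}
For every uplink there is a function $\epsilon(s)$, tending to $0$ as $s\to0$, such that for all $n$ and all independent $X_\na,X_\nb\in[0,1]^N$,
\begin{align}
\Big(\tfrac1Nh(T+sZ|X_\nb)-\epsilon(s),\ \tfrac1Nh(T+sZ|X_\na)-\epsilon(s)\Big)\in\cI.
\end{align}
\end{lemma}

\subsection{Curved uplinks}

\begin{theorem}
\label{thm:curved}
If $\phi$ is curved, then $\cC(r_0)$ is the set of all $(r_\na,r_\nb)$ satisfying
\begin{align}
r_\na&\le I_\na-\tfrac12\log(1+D)\label{eq:main1}\\
r_\nb&\le I_\nb-\tfrac12\log(1+D)\label{eq:main2}\\
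\max\{r_\na,r_\nb\}&\le r_0-\tfrac12\log(1+1/D)\label{eq:main3}
\end{align}
for some $(I_\na,I_\nb)\in\cI$ and some $D>0$. The region is achieved by CF with Gaussian quantization noise of variance $D\sigma^2$.
\end{theorem}

\begin{remark}
The converse allows the relay to know both codebooks, while CF uses neither. On a curved uplink, this knowledge is therefore worth only $o(1)$.
\end{remark}

\begin{remark}
Suppose that the relay decodes some function of the two messages and forwards it. Then the quantity $\delta$ in the proof below is negligible, and \eqref{eq:key} excludes every pair of finite offsets. So no choice of codes and function lets such a relay keep both rates within a constant of $L$.
\end{remark}

The converse rests on two lemmas. The first says that, on a curved uplink, the position of $T$ within a small cell is almost uniform whenever the inputs lack only a bounded amount of entropy per dimension. It is false for $\phi=x+y$.

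\begin{lemma}
\label{lem:equi}
Let $\phi$ be curved, and fix $B>0$, $\epsilon>0$ and an integer $M\ge2$. There are $w_0>0$ and $n_0$ such that the following holds for all $w\le w_0$, all grid offsets and all $n\ge n_0$. If $X_\na,X_\nb\in[0,1]^N$ are independent and have densities with $h(X_\na),h(X_\nb)\ge-BN$, then
\begin{align}
H\big([T]_{w/M}\,\big|\,[T]_w\big)\ge N(\log M-\epsilon).
\end{align}
\end{lemma}

The second lemma carries this over to codebooks. It says that removing most of the noise would hardly reduce the entropy of the relay's observation.

\begin{lemma}
\label{lem:scale}
Let $\phi$ be curved, and fix $B>0$, $\epsilon>0$ and $\eta\in(0,1)$. There are $\sigma_0>0$ and $n_0$ such that the following holds for all $\sigma\le\sigma_0$ and $n\ge n_0$. If $X_\na,X_\nb\in[0,1]^N$ are independent and both $I(X_\na;Y|X_\nb)$ and $I(X_\nb;Y|X_\na)$ are at least $N(L-B)$, then
\begin{align}
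h(T+\sigma Z)-h(T+\eta\sigma Z)\le\epsilon N.
\end{align}
\end{lemma}

The lemmas are proved in Appendices \ref{app:equi} and \ref{app:scale}.

\begin{IEEEproof}[Proof of Theorem \ref{thm:curved}]

{\em Achievability: } In Theorem \ref{thm:cf}, let $Q$ choose among finitely many input laws as in \eqref{eq:pair}, and put $\hat Y=Y+\sqrt D\sigma Z_1$. Adding independent noise does not reduce entropy, so
\begin{align}
\tfrac1dI(X_\na;\hat Y|X_\nb,Q)\ge L+\tfrac1dh(T|X_\nb,Q)-\tfrac12\log(1+D),
\end{align}
and likewise for $\nb$. Also $\frac1dI(Y;\hat Y|X_\na,X_\nb,Q)=\frac12\log(1+1/D)$. Any point satisfying \eqref{eq:main1}--\eqref{eq:main3}, reduced by an arbitrary $\epsilon>0$, is therefore achieved for all small $\sigma$. Let $\epsilon\to0$ slowly.

{\em Converse, downlink: } Suppose that \eqref{eq:offsets} is achievable along a sequence $\sigma\to0$. For each $\sigma$ choose a code with $n\ge L$ and error probability at most $L^{-2}$. All $o(1)$ terms refer to this sequence.

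Let $U$ be the phase 2 output at node $\nb$. The output at node $\na$ has the same conditional law given $Y$, so Fano's inequality gives both
\begin{align}
R_\na\le\tfrac1NI(X_\na;U|X_\nb)+o(1),\qquad R_\nb\le\tfrac1NI(X_\nb;U|X_\na)+o(1). \label{eq:fano}
\end{align}
Let $\delta:=\frac1NI(Y;U|X_\na,X_\nb)$ be the rate at which the relay describes its noise. Then
\begin{align}
I(X_\na;U|X_\nb)+N\delta=I(Y;U|X_\nb)\le I(Y;U)\le NR_0,
\end{align}
and the same holds with $\na$ and $\nb$ exchanged. Hence $\delta$ is bounded. Pass to a subsequence on which $\delta\to\delta_0$. We obtain
\begin{align}
\max\{r_\na,r_\nb\}\le r_0-\delta_0. \label{eq:down}
\end{align}

{\em Converse, uplink: } Fix $\eta\in(0,1)$ and split the noise:
\begin{align}
A:=T+\eta\sigma Z_1,\qquad Y=A+W,\qquad W:=\sqrt{1-\eta^2}\,\sigma Z_2 .
\end{align}
By \eqref{eq:fano} and data processing, Lemma \ref{lem:scale} applies with $B=|r_\na|+|r_\nb|+1$. Therefore
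\begin{align}
\gamma:=\tfrac1N\big(h(Y)-h(A)\big)\to0.
\end{align}
Give both terminals a coarse copy of the relay's observation, $Y_c:=Y+\sqrt\sigma Z_3$, and put $V:=(U,Y_c)$. Then $(X_\na,X_\nb)\to A\to Y\to V$ is a Markov chain. The copy says little about the noise:
\begin{align}
N\delta':=I(Y;V)-I(A;V)&\le I(Y;V|X_\na,X_\nb)\nonumber\\
&=N\delta+I(Y;Y_c|X_\na,X_\nb,U)\le N\delta+\tfrac N2\log(1+\sigma).\label{eq:deltaprime}
\end{align}
In Theorem \ref{thm:epi}, the first term on the right equals the left side times $e^{-2(\gamma+\delta')}$. Rearranging gives
\begin{align}
I(A;V)\le h(Y)-h(W)+\tfrac N2\log\big(1-e^{-2(\gamma+\delta')}\big). \label{eq:ib}
\end{align}
Since $h(Y_c)\ge h(Y)$, we also have
\begin{align}
I(X_\na;U|X_\nb)&\le I(X_\na,X_\nb;V)-I(X_\nb;V)\nonumber\\
&\le I(A;V)-I(X_\nb;Y_c)\le I(A;V)-h(Y)+h(Y_c|X_\nb).\label{eq:cancel}
\end{align}
Now $-h(W)=NL-\frac N2\log(1-\eta^2)$. Combining \eqref{eq:fano}, \eqref{eq:ib} and \eqref{eq:cancel},
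\begin{align}
r_\na\le\tfrac1Nh(Y_c|X_\nb)+\tfrac12\log\big(1-e^{-2(\gamma+\delta')}\big)-\tfrac12\log(1-\eta^2)+o(1). \label{eq:key}
\end{align}
The same bound holds for $r_\nb$ with $h(Y_c|X_\na)$. Apply Lemma \ref{lem:single} with $s^2=\sigma+\sigma^2$. Because $\cI$ is bounded above, \eqref{eq:deltaprime} and \eqref{eq:key} force $\delta_0>0$. Let $\sigma\to0$ and then $\eta\to0$. Since $\cI$ is closed and closed downward,
\begin{align}
\Big(r_\na-\tfrac12\log(1-e^{-2\delta_0}),\ r_\nb-\tfrac12\log(1-e^{-2\delta_0})\Big)\in\cI. \label{eq:up}
\end{align}
Define $D$ by $\delta_0=\frac12\log(1+1/D)$. Then $1-e^{-2\delta_0}=1/(1+D)$, and \eqref{eq:up} and \eqref{eq:down} become \eqref{eq:main1}--\eqref{eq:main3}.
\end{IEEEproof}

\subsection{Additive uplinks}

\begin{theorem}
\label{thm:additive}
If $d=1$ and $\phi$ is additive, then $\cC(r_0)$ is the cut-set region
\begin{align}
\big\{(r_\na,r_\nb)\in\cI:\ \max\{r_\na,r_\nb\}\le r_0\big\}.
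\end{align}
\end{theorem}

\begin{remark}
The scheme is the known one: linear codes with shaped inputs \cite{Lim}, playing the part of the lattices in \cite{Wilson,Nam}. We include the proof because the effective noise level here varies with the value of the sum.
\end{remark}

\begin{IEEEproof}

{\em Converse: } Fano's inequality gives $R_\na\le L+\frac1Nh(Y|X_\nb)+o(1)$ and $R_\na\le R_0+o(1)$, and likewise for $\nb$. Apply Lemma \ref{lem:single} with $s=\sigma$.

{\em Inputs: } Fix input laws as in \eqref{eq:pair} and put $\tau:=\sigma^2$. Round $\alpha(X_\na)$ down to the grid of width $\tau$ that starts at $\min\alpha$, and call the result $G_\na$. Define $G_\nb$ from $\beta(X_\nb)$ in the same way. The terminals send $\alpha^{-1}(G_\na)$ and $\beta^{-1}(G_\nb)$, so that $Y=c(S)+\sigma Z$ with $S:=G_\na+G_\nb$. We have
\begin{align}
H(G_\na)\ge h(X_\na)+\E\log|\alpha'(X_\na)|-\log\tau. \label{eq:HG}
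\end{align}
Let $g_\sigma$ be the density of $\sigma Z$. Bounding $H(S|Y)$ by the cross entropy with the law proportional to $g_\sigma(Y-c(s))$ gives
\begin{align}
H(S|Y)\le-L+\E\log\sum_sg_\sigma(Y-c(s)),
\end{align}
where $s$ runs over the grid of $S$. The sum is always $O(1/\tau)$. When $|Y-c(S)|\le\sqrt\sigma$, the points $c(s)$ near $Y$ have spacing $(1+o(1))\tau|c'(S)|$, which is much smaller than $\sigma$. The sum is then at most $(1+o(1))/(\tau|c'(S)|)$. This event has probability tending to one. Since $\phi_x=c'\alpha'$, we conclude from \eqref{eq:HG} that
\begin{align}
H(G_\na)-H(S|Y)\ge L+h(X_\na)+\E\log|\phi_x|-o(1), \label{eq:gain}
\end{align}
and likewise for $\nb$.

{\em Coding: } Fix $\sigma$. Identify the grid indices with elements of a prime field so large that their sums do not wrap around. Take $k$ i.i.d.\ copies. Linear maps achieve the Slepian--Wolf rate \cite{Csiszar}, so there are matrices $F$ of rate at most $H(S|Y)+\epsilon$ such that $S^k$ can be recovered from $(FS^k,Y^k)$ with error probability vanishing as $k\to\infty$.

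Apply Theorem \ref{thm:cf} to $k$ channel uses at a time, with $Q:=(FG_\na^k,FG_\nb^k)$. The inputs are independent given $Q$, and $Q$ determines $FS^k$. Let $\hat Y$ be the relay's estimate of $S^k$. By Fano's inequality, $H(\hat Y|G_\na^k,G_\nb^k,Q)=o(k)$ and
\begin{align}
I(G_\na^k;\hat Y|G_\nb^k,Q)\ge H(G_\na^k|FG_\na^k)-o(k)\ge k\big(H(G_\na)-H(S|Y)-\epsilon\big)-o(k).
\end{align}
The same holds for $\nb$. Letting $Q$ also choose among finitely many input laws, and using \eqref{eq:gain}, gives the whole region.
\end{IEEEproof}

\section{Comparison of the regions}
\label{sec:compare}

\subsection{Equal rates and optimal phase durations}

Let $I^*:=\max\{t:(t,t)\in\cI\}$. Eliminating $D$ from Theorem \ref{thm:curved} shows that the largest common offset is
\begin{align}
r=\begin{cases}\min\{I^*,r_0\}&\text{if $\phi$ is additive},\\
-\frac12\log\big(e^{-2I^*}+e^{-2r_0}\big)&\text{if $\phi$ is curved}.\end{cases} \label{eq:sym}
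\end{align}
The gap between the two expressions is $1/2$ bit when $r_0=I^*$, and about $0.16$ bit when $r_0$ and $I^*$ differ by one bit. The gap does not disappear when the phase durations are optimized. Define the \emph{exchange capacity} $C_{\rm ex}$ as the supremum of $\Delta_1R$ over all durations and all achievable pairs $(R,R)$.

\begin{corollary}
If $C_0=L+c_0$ for a constant $c_0$, then as $\sigma\to0$,
\begin{align}
C_{\rm ex}=\frac L2+\frac{I^*+c_0}4+o(1)-\begin{cases}0&\text{if $\phi$ is additive},\\ \frac14\log2&\text{if $\phi$ is curved}.\end{cases}
\end{align}
\end{corollary}

\begin{IEEEproof}
Write $\Delta_2/\Delta_1=1+t/L$. By Lemma \ref{lem:single} and the downlink cut, the rate is at most $\min\{\Delta_1(L+O(1)),\Delta_2(L+c_0)\}$. This falls below $L/2$ by an unbounded amount if $|t|\to\infty$, so we may assume that $t$ converges. Then $r_0=c_0+t$, and the best rate is $L/2+r/2-t/4+o(1)$ with $r$ as in \eqref{eq:sym}. In both cases it is largest at $t=I^*-c_0$.
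\end{IEEEproof}

\subsection{Examples}

Table \ref{table:examples} classifies some scalar uplinks by the test \eqref{eq:blaschke}. Saturation after the signals have been added does no harm. Neither does a product term, because $1+\varepsilon\phi=(1+\varepsilon x)(1+\varepsilon y)$ in that case.

\begin{table}
\caption{Some scalar uplinks ($\varepsilon>0$)}
\label{table:examples}
\centering
\begin{tabular}{c||c|c}
\hline
$\phi(x,y)$ & Class & Optimal relaying\\
\hline
$x+y$, \ $\tanh(x+y)$, \ $x+y+\varepsilon xy$ & additive & Compute and Forward\\
$x+y+\varepsilon(x+\rho y)^3$, \ $\rho>0$, $\rho\ne1$ & curved & CF\\
$x^2+y^2+2\rho xy$ on $[1,2]^2$, \ $0<\rho<1$ & curved & CF\\
\hline
\end{tabular}
\end{table}

The second row models a weak nonlinear path whose gains differ from those of the main path. The left side of \eqref{eq:blaschke} equals $6\varepsilon\rho(1-\rho)$ at the origin, so the uplink is curved for every $\varepsilon>0$. As $\varepsilon\to0$, $I^*$ tends to $0$, which is its value for $x+y$. With $r_0=0$, the offset in \eqref{eq:sym} therefore tends to $-\frac12\log2$, whereas it equals $0$ at $\varepsilon=0$. The high-SNR capacity is discontinuous at the linear channel.

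The third row is a square-law detector that receives two carriers whose phase difference has cosine $\rho$. Here the left side of \eqref{eq:blaschke} is $\rho[(y+\rho x)^{-2}-(x+\rho y)^{-2}]$, which is nonzero for $x\ne y$. The uplink is additive at the two ends $\rho=0$ and $\rho=1$, and curved in between.

Curved uplinks are generic in every dimension. Being curved is an open condition. For density, let $\psi$ apply a curved scalar uplink to each coordinate. At a suitable point, the determinant $\det D\Phi$ for $\phi+t\psi$ is a polynomial in $t$ whose leading coefficient is the nonzero determinant for $\psi$. Hence $\phi+t\psi$ is curved for all small $t\ne0$.

\section{Conclusion}

We determined the high-SNR capacity region of the MABC protocol for all invertible analytic scalar uplinks and for generic vector uplinks. A structured code gains over CF on a scalar uplink exactly when the uplink is additive. On a curved uplink the relay has to forward its noise, and Gaussian quantization is the best way to do so.

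The results are asymptotic, and they assume a restricted protocol and equal downlinks. They do not give the capacity at a fixed SNR, nor the part of the region in which one terminal has a smaller pre-log. For $d\ge2$ we have not classified the uplinks that fail to be curved.

\appendices

\section{Proof of Lemma \ref{lem:equi}}
\label{app:equi}

Call the cells of width $w$ \emph{coarse} and those of width $w/M$ \emph{fine}. A coarse cell of $\reals^d$ contains $m:=M^d$ fine cells. Choose $\theta\in(0,1/4)$ and $\epsilon_1>0$ so that
\begin{align}
H_2(2\theta)+2\theta\log m+4\epsilon_1\log m<\epsilon/2, \label{eq:choice}
\end{align}
where $H_2$ is the binary entropy. Put $B':=(Bd+1)/\epsilon_1$. We assume $w\le1$.

{\em Truncation: } Let $f$ and $g$ be the densities of $X_\na$ and $X_\nb$. We have $\int f\log f\le BN$, and the part of this integral over $\{f<1\}$ is at least $-1$. By Markov's inequality, $f(X_\na)>e^{B'n}$ with probability at most $\epsilon_1$. Let $f_0$ be $f$ set to zero where $f>e^{B'n}$, and define $g_0$ likewise. Then
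\begin{align}
\|f_0\|_2\|g_0\|_2\le e^{B'n}. \label{eq:l2}
\end{align}
Let $p$ be the law of $[T]_{w/M}$, and let $p_0\le p$ be the part of it that comes from $f_0(x)g_0(y)$. We have $\|p-p_0\|_1\le2\epsilon_1$.

{\em Expansion: } Let $E_i$ average over the $m$ fine cells of a coarse cell in channel use $i$, and put $\bar E:=\prod_iE_i$. For $S\subseteq\{1,\ldots,n\}$ let
\begin{align}
\Pi_S:=\prod_{i\in S}(1-E_i)\prod_{i\notin S}E_i,\qquad\text{so that}\qquad p_0=\sum_S\Pi_Sp_0 .
\end{align}
Each matrix entry of $1-E_i$ is at most $m$ times the corresponding entry of $E_i$ in absolute value. Hence $|\Pi_Sp_0|\le m^{|S|}\bar Ep$ pointwise, and
\begin{align}
\sum_{|S|\le2\theta n}|\Pi_Sp_0|\le\Gamma\,\bar Ep,\qquad\Gamma:=e^{nH_2(2\theta)}m^{2\theta n}. \label{eq:low}
\end{align}
We will show that, for all small $w$,
\begin{align}
\sum_{|S|>2\theta n}\|\Pi_Sp_0\|_1\le2e^{-n}. \label{eq:high}
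\end{align}

{\em Reduction to rectangles: } Fix $S$ with $|S|>2\theta n$. Let $\psi:=\Pi_S\,{\rm sgn}(\Pi_Sp_0)$, viewed as a step function on $\reals^N$. The operators $E_i$ act on such functions as orthogonal projections, and $\psi$ is supported on coarse cells that meet the range of $T$. Therefore
\begin{align}
\|\psi\|_\infty\le2^n,\qquad\|\psi\|_2^2\le v^n,
\end{align}
where $v$ depends only on $\phi$. Let $P$ be the orthogonal projection of $L^2(\reals^d)$ onto the functions with zero mean on every coarse cell. Then $\psi$ is unchanged when $P$ is applied in any use $i\in S$.

Since $\Pi_S$ is symmetric, \eqref{eq:l2} and two applications of the Cauchy--Schwarz inequality give
\begin{align}
\|\Pi_Sp_0\|_1=\iint f_0(x)g_0(y)\,\psi(\phi(x,y))\,dx\,dy\le e^{B'n}\Lambda^{1/4}, \label{eq:box}
\end{align}
where
\begin{align}
\Lambda:=\int_{[0,1]^{4N}}\psi(\phi(x,y))\,\psi(\phi(x',y'))\,\psi(\phi(x,y'))\,\psi(\phi(x',y))\,dx\,dx'\,dy\,dy' .
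\end{align}
The codebooks do not appear in $\Lambda$, and its domain is a product over the channel uses.

{\em One channel use: } For a measurable $\Omega\subseteq[0,1]^{4d}$, define an operator $K_\Omega$ on $L^2(\reals^{2d})$ by
\begin{align}
\langle F,K_\Omega G\rangle:=\int_\Omega F\big(\phi(x,y),\phi(x',y')\big)\,G\big(\phi(x,y'),\phi(x',y)\big)\,dx\,dx'\,dy\,dy' .
\end{align}
Apply the Cauchy--Schwarz inequality, and change variables in $(y,y')$ for fixed $(x,x')$. This gives $\|K_\Omega\|\le C_1:=\max\{1,(\min|\det\phi_y|)^{-2}\}$ for every $\Omega$.

Now take $\Omega:=\{|\det D\Phi|\ge\tau\}$, and let $\omega$ be the measure of its complement $\Omega^c$. The function $\det D\Phi$ is analytic and not identically zero, so its zero set is null. Thus $\omega\to0$ as $\tau\to0$. This is the only place where we use that $\phi$ is curved.

The compact set $\Omega$ is covered by finitely many open sets on which $\Phi$ is one-to-one with Jacobian at least $\tau/2$ in absolute value. So $\Phi$ pushes Lebesgue measure on $\Omega$ forward to a bounded density of compact support. That density is the kernel of $K_\Omega$, which is therefore Hilbert--Schmidt, and hence compact. As $w\to0$, the projection $P$ tends to zero strongly and uniformly in the offset, as one checks on continuous functions of compact support. It follows that for fixed $\tau$,
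\begin{align}
\kappa:=\big\|(P\otimes P)K_\Omega(P\otimes P)\big\|\to0\quad\text{as }w\to0,
\end{align}
uniformly in the offset. We take $w$ so small that $\kappa\le1$.

{\em All channel uses: } Write $\Lambda=\sum_J\Lambda_J$, where in $\Lambda_J$ the uses in $J\subseteq\{1,\ldots,n\}$ are integrated over $\Omega^c$ and the others over $\Omega$. If $|J|>\theta n$, then
\begin{align}
|\Lambda_J|\le\|\psi\|_\infty^4\,\omega^{|J|}\le16^n\omega^{\theta n}.
\end{align}
If $|J|\le\theta n$, use the identity
\begin{align}
\Lambda_J=\Big\langle\psi\otimes\psi,\ \Big(\bigotimes_{i\in J}K_{\Omega^c}\otimes\bigotimes_{i\notin J}K_\Omega\Big)\psi\otimes\psi\Big\rangle .
\end{align}
In each of the more than $\theta n$ uses in $S\setminus J$ we may insert $P\otimes P$ on both sides of $K_\Omega$. Operator norms multiply under tensor products, so $|\Lambda_J|\le C_1^n\kappa^{\theta n}v^{2n}$. Summing over $J$,
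\begin{align}
\Lambda\le(32\,\omega^\theta)^n+(2C_1v^2\kappa^\theta)^n.
\end{align}
Choose first $\tau$ and then $w_0$ so that both bases are at most $(2e^{B'+1})^{-4}$ for $w\le w_0$. These choices do not depend on $n$, on $S$ or on the inputs. Summing \eqref{eq:box} over the at most $2^n$ sets $S$ proves \eqref{eq:high}.

{\em Entropy: } By \eqref{eq:low} and \eqref{eq:high}, we have $p\le\Gamma\bar Ep+q$ for some $q\ge0$ with $\|q\|_1\le2\epsilon_1+2e^{-n}$. Where $p>2\Gamma\bar Ep$ we have $p\le2q$, so this set has probability at most $4\epsilon_1+4e^{-n}$. Everywhere $p\le m^n\bar Ep$. Therefore
\begin{align}
N\log M-H\big([T]_{w/M}\big|[T]_w\big)=\sum p\log\frac p{\bar Ep}
\le\log(2\Gamma)+(4\epsilon_1+4e^{-n})\,n\log m .
\end{align}
By \eqref{eq:choice}, this is at most $\epsilon N$ for all large $n$. \hfill\IEEEQED

\section{Proof of Lemma \ref{lem:scale}}
\label{app:scale}

Let $\ell$ be a Lipschitz constant of $\phi$ for the maximum norms. Fix a small $\xi\in(0,1)$, assume $\sigma\le1$, and put
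\begin{align}
w:=\sigma/\xi,\qquad M:=\lceil\xi^{-2}\rceil,\qquad k:=\lceil1/(\xi\sigma)\rceil\le2/(\xi\sigma).
\end{align}

{\em Smoothing the inputs: } Spread $X_\na$ and $X_\nb$ independently on the grid that cuts $[0,1]$ into $k$ equal parts. Call the results $\tilde X_\na$ and $\tilde X_\nb$, and put $\tilde T:=\phi(\tilde X_\na,\tilde X_\nb)$. Each coordinate of $\tilde T$ is within $\ell\xi\sigma$ of that of $T$.

Let $J_\na$ be the cell of $X_\na$. Given $J_\na$ and $X_\nb$, each coordinate of $T$ is known to within $\ell\sigma$. Hence
\begin{align}
N(L-B)\le I(X_\na;Y|X_\nb)\le H(J_\na)+\tfrac N2\log(1+\ell^2).
\end{align}
Since $h(\tilde X_\na)=H(J_\na)-N\log k$, we get $h(\tilde X_\na)\ge-B_1N$, where
\begin{align}
B_1:=B+\tfrac12\log\big(2\pi e(1+\ell^2)\big)+\log(2/\xi).
\end{align}
The same holds for $\tilde X_\nb$. Neither $B_1$ nor $M$ depends on $\sigma$. By Lemma \ref{lem:equi}, for small $\sigma$, large $n$ and every offset,
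\begin{align}
H([\tilde T]_{w/M})\ge H([\tilde T]_w)+N(\log M-\xi). \label{eq:fine}
\end{align}

{\em Upper bound: } For real $t$ and $t'$, the average of $|[t]_w-[t']_w|$ over a uniform offset in $[0,w)$ is $|t-t'|/w$. So for some offset, the coordinates of the integer vector $[Y]_w-[\tilde T]_w$ have mean absolute value at most $(1+\ell)\xi$ on average. Fix this offset. Let $\chi(u)$ be the largest entropy of an integer variable whose mean absolute value is at most $u$. The function $\chi$ is increasing and concave, and $\chi(u)\to0$ as $u\to0$. Then
\begin{align}
h(Y)\le H([Y]_w)+N\log w\le H([\tilde T]_w)+N\log w+N\chi((1+\ell)\xi). \label{eq:upper}
\end{align}

{\em Lower bound: } Spread $\tilde T$ on the fine grid to obtain $T^\circ$. By \eqref{eq:fine},
\begin{align}
h(T^\circ)\ge H([\tilde T]_w)+N\log w-N\xi. \label{eq:lower}
\end{align}
Each coordinate of $T^\circ$ is within $(1+\ell)\xi\sigma$ of that of $T$. Let $A:=T+\eta\sigma Z$, with $Z$ independent of $(T,T^\circ)$. We have $h(A|T^\circ)\ge h(\eta\sigma Z)$ and $h(T^\circ|A)\le h(T^\circ-A)$. Bounding the last entropy by that of a Gaussian,
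\begin{align}
h(A)=h(T^\circ)+h(A|T^\circ)-h(T^\circ|A)\ge h(T^\circ)-\frac N2\log\Big(1+\frac{(1+\ell)^2\xi^2}{\eta^2}\Big). \label{eq:perturb}
\end{align}
Together, \eqref{eq:upper}--\eqref{eq:perturb} give
\begin{align}
\frac{h(Y)-h(A)}N\le\chi((1+\ell)\xi)+\xi+\frac12\log\Big(1+\frac{(1+\ell)^2\xi^2}{\eta^2}\Big),
\end{align}
which is at most $\epsilon$ if $\xi$ was chosen small enough. \hfill\IEEEQED

\section{Proof of Lemma \ref{lem:single}}
\label{app:single}

By subadditivity of entropy and convexity of $\cI$, it suffices to treat $n=1$. All constants below depend only on $\phi$. Spread the inputs independently on the grid of width $\nu:=1/\lceil s^{-1/2}\rceil$ to obtain $\tilde X_\na$ and $\tilde X_\nb$. With $J_\na$ the cell of $X_\na$,
\begin{align}
h(T+sZ|X_\nb)\le H(J_\na)+h(T+sZ|X_\nb,J_\na).
\end{align}
Given $X_\nb$ and $J_\na$, linearize $\phi(\cdot,X_\nb)$ at the center of the cell. This places $T$ within $O(\nu^2)$ of a known parallelepiped, whose widths are of order $\nu$ and whose volume is
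\begin{align}
v=\nu^d\,|\det\phi_x(X_\na,X_\nb)|\,(1+O(\nu)).
\end{align}
Bound the conditional entropy by the cross entropy with the density proportional to $e^{-{\rm dist}/b}$, where ${\rm dist}$ is the distance to this parallelepiped and $b:=s^{3/4}$. The normalizing constant is $v(1+O(b/\nu))$, and the mean distance of $T+sZ$ is $O(s+\nu^2)$. Hence
\begin{align}
h(T+sZ|X_\nb)&\le H(J_\na)+d\log\nu+\E\log|\det\phi_x(X_\na,X_\nb)|+O(s^{1/4})\nonumber\\
&=h(\tilde X_\na)+\E\log|\det\phi_x(\tilde X_\na,\tilde X_\nb)|+O(s^{1/4}).
\end{align}
The corresponding bound for $h(T+sZ|X_\na)$ involves the same pair $(\tilde X_\na,\tilde X_\nb)$. Comparison with \eqref{eq:pair} proves the lemma with $\epsilon(s)=O(s^{1/4})$. \hfill\IEEEQED

\begin{thebibliography}{99}

\bibitem{Aguerri} I.~Estella Aguerri, A.~Zaidi, G.~Caire, and S.~Shamai, ``On the capacity of cloud radio access networks with oblivious relaying,'' arXiv:1710.09275.

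\bibitem{Christ} M.~Christ, ``On trilinear oscillatory integral inequalities and related topics,'' arXiv:2007.12753.

\bibitem{Courtade} T.~A. Courtade, ``A strong entropy power inequality,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~4, 2018.

\bibitem{Csiszar} I.~Csisz\'ar, ``Linear codes for sources and source networks: Error exponents, universal coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, no.~4, 1982.

\bibitem{EGN} A.~El~Gamal, A.~Gohari, and C.~Nair, ``A strengthened cutset upper bound on the capacity of the relay channel and applications,'' arXiv:2101.11139.

\bibitem{EK} A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\bibitem{ER} G.~Elekes and L.~R\'onyai, ``A combinatorial problem on polynomials and rational functions,'' \emph{J. Combin. Theory Ser. A}, vol.~89, 2000.

\bibitem{Gowers} W.~T. Gowers, ``Quasirandom groups,'' \emph{Combin. Probab. Comput.}, vol.~17, 2008.

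\bibitem{Gunduz} D.~G\"und\"uz, Y.~Liu, and Y.~Liu, ``An improved upper bound on the capacity of the primitive diamond relay channel,'' arXiv:2610.12034.

\bibitem{KDMT} S.~J. Kim, N.~Devroye, P.~Mitran, and V.~Tarokh, ``Achievable rate regions for bi-directional relaying,'' arXiv:0808.0954.

\bibitem{KM} J.~K\"orner and K.~Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~2, 1979.

\bibitem{Lim} S.~H. Lim, C.~Feng, A.~Pastore, B.~Nazer, and M.~Gastpar, ``A joint typicality approach to compute--forward,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~12, 2018.

\bibitem{NNC} S.~H. Lim, Y.-H. Kim, A.~El~Gamal, and S.-Y. Chung, ``Noisy network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, 2011.

\bibitem{Liu} J.~Liu and A.~\"Ozg\"ur, ``Capacity upper bounds for the relay channel via reverse hypercontractivity,'' arXiv:1811.11303.

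\bibitem{Nam} W.~Nam, S.-Y. Chung, and Y.~H. Lee, ``Capacity of the Gaussian two-way relay channel to within 1/2 bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~11, 2010.

\bibitem{Nazer} B.~Nazer and M.~Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~10, 2011.

\bibitem{RZ} O.~E. Raz and J.~Zahl, ``On the dimension of exceptional parameters for nonlinear projections, and the discretized Elekes--R\'onyai theorem,'' \emph{Geom. Funct. Anal.}, vol.~34, 2024.

\bibitem{Schnurr} C.~Schnurr, T.~J. Oechtering, and S.~Sta\'nczak, ``Achievable rates for the restricted half-duplex two-way relay channel,'' in \emph{Proc. Asilomar Conf. Signals, Systems and Computers}, 2007.

\bibitem{Tao} T.~Tao, ``Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets,'' \emph{Contrib. Discrete Math.}, vol.~10, no.~1, 2015.

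\bibitem{Wilson} M.~P. Wilson, K.~Narayanan, H.~D. Pfister, and A.~Sprintson, ``Joint physical layer coding and network coding for bidirectional relaying,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~11, 2010.

\bibitem{Wu} X.~Wu, L.~P. Barnes, and A.~\"Ozg\"ur, ```The capacity of the relay channel': Solution to Cover's problem in the Gaussian case,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, 2019.

\bibitem{Zhu} J.~Zhu and M.~Gastpar, ``Asymmetric compute-and-forward with CSIT,'' arXiv:1401.3189.

\end{thebibliography}
\end{document}
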